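\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CHH}{\mathbb{C}\mathcal{H}^2}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dirac}{\mathrm{D}}
\newcommand{\Rc}{\mathring{R}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{result}{Result}
\newcommand{\rmk}{\emph{Remark}: }

\title[Einstein rigidity through compact quotients]
{Einstein rigidity of the complex hyperbolic plane\\ through its compact quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rollin's theorem that an Einstein metric on
$B^4\subset\C^2$ asymptotic to the Bergman metric is isometric to it. We graft
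the metric into compact ball quotients, so that the Seiberg--Witten equations
are only ever solved on closed manifolds. The decay needed for the graft comes
from a Bochner inequality on the complex hyperbolic plane.
\end{abstract}

\maketitle

\section{Introduction}

On a closed real or complex hyperbolic $4$-manifold, every Einstein metric is
locally symmetric. This is due to Besson, Courtois and Gallot~\cite{BCG} for
real hyperbolic manifolds, and to LeBrun~\cite{L}, who used Seiberg--Witten
theory, for ball quotients.

The ball itself is more flexible. Biquard~\cite{Bi} showed that the Bergman
metric belongs to an infinite-dimensional family of complete Einstein metrics,
obtained by deforming the CR sphere at infinity. Uniqueness can therefore be
expected only when the behaviour at infinity is prescribed, and
Rollin~\cite{R1,R2} proved that it then holds.

Let $g_0$ be the Bergman metric on the unit ball $B=B^4\subset\C^2$, with
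holomorphic sectional curvature $-4$. Let $\nabla$ be its Levi-Civita
connection and $t$ the distance to the origin. The purpose of this article is
to give a new proof of the following theorem.

\begin{theo}[Rollin]\label{main}
Let $g$ be a smooth Einstein metric on $B$ such that, for some $\delta>0$,
\begin{equation}\label{hyp}
|\nabla^k(g-g_0)|=O(e^{-\delta t}),\qquad 0\leq k\leq 3 .
\end{equation}
Then $f^*g=g_0$ for some diffeomorphism $f$ of $B$.
\end{theo}

\rmk the hypothesis of \cite[Th\'eor\`eme~1]{R2} amounts to \eqref{hyp} for
all $k$. As there, the rate $\delta$ may be arbitrarily small.
\medskip

The obstacle to repeating LeBrun's argument is the infinite volume. Rollin's
proof, the only one we know of, overcomes it by constructing a monopole on
$(B,g)$. He approximates $g$ by metrics with conical ends, obtains monopoles
for these from Kronheimer--Mrowka theory~\cite{KM}, bounds their energy, passes
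to a limit modulo gauge, and shows that the limit approaches the standard
monopole at the rate $e^{-(4+\epsilon)t}$. He also relies on the asymptotic
expansion of $g$ and the renormalised characteristic integrals of Biquard and
Herzlich~\cite{BH}.

We need none of these steps. There are compact quotients of $B$ containing
arbitrarily large embedded balls. In Section~\ref{secgraft} we place a large
piece of $(B,g)$ in such a ball. The result is a new metric on the same closed
manifold, and it is Einstein outside a shell. In Section~\ref{secsw} we see that
a monopole $(A,\Phi)$ for any metric on a compact ball quotient satisfies
\[
\int (s+|\Phi|^2)^2+8|\nabla_A\Phi|^2+8|F_A^-|^2+48|W^-|^2
=12\int|\Ric^\circ|^2 ,
\]
where $\Ric^\circ$ is the trace-free Ricci tensor. The size of the quotient does
not appear. The right-hand side tends to $0$ as the shell goes to infinity,
provided $g-g_0$ is in the Sobolev space $L^2_1$. We show in
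Section~\ref{secdecay} that this is so after a diffeomorphism. The left-hand
side then forces $g$ to be self-dual and K\"ahler, which proves the theorem
(Section~\ref{secproof}).

Apart from textbook geometry and elliptic theory, we use two facts: the
existence of large compact ball quotients (Borel, Malcev), and Witten's
computation of the Seiberg--Witten invariant of a closed K\"ahler surface. Both
are stated below.

Several ideas come from earlier work. The identity above is LeBrun's
computation~\cite{L} with all its remainders kept. Approximating a complete
metric in order to apply Seiberg--Witten theory is the strategy of
Biquard~\cite{Bi2} in finite volume and of Rollin~\cite{R2}. The closest
precedent for our graft is the work of McCormick~\cite{Mc}. Adapting an argument
of Reiris, he inserts asymptotically real hyperbolic manifolds into closed
hyperbolic ones in order to bound their renormalised volume. Lohkamp's reduction
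of the positive mass theorem to a closed manifold~\cite{Lo} is in the same
spirit. The gauge of Section~\ref{secdecay} is that of DeTurck~\cite{D}, as used
in \cite{GL,Bi}. The decay proved there is known, in much sharper form, from
\cite{Bi,BH}. We obtain the little we need directly, by Agmon's
method~\cite{A} (compare \cite{Lee}) and a Bochner argument of the kind found in
\cite{CV,K}. The contribution of this article is to combine these ideas so that
no gauge theory is done on an open manifold.

Rollin also constructs monopoles for more general CR boundaries
\cite[Th\'eor\`eme~2]{R2}. Our proof bypasses that existence theorem and does
not reprove it.

\section{Complex hyperbolic metric --- grafting into compact quotients}
\label{secgraft}

\subsection{The complex hyperbolic plane}
We write $\CHH=(B,g_0)$, with complex structure $J$ and the complex
orientation. Its curvature $R(U,Y)=[\nabla_U,\nabla_Y]-\nabla_{[U,Y]}$ is
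given by
\begin{multline}\label{curv}
-R(U,Y)Z=\langle Y,Z\rangle U-\langle U,Z\rangle Y\\
+\langle JY,Z\rangle JU-\langle JU,Z\rangle JY+2\langle U,JY\rangle JZ .
\end{multline}
In particular $\Ric=-6g_0$, $s=-24$, $W^-=0$ and $|W^+|^2=s^2/24$. The sphere of
radius $t$ has volume $2\pi^2\sinh^3t\cosh t=O(e^{4t})$. We put
$D_r=\{t<r\}$. Unless another metric is indicated, norms and integrals on $B$
refer to $g_0$.

Fix a smooth function $\psi:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$
on $[1,\infty)$. For integers $j\geq1$ put $\psi_j=\psi(t-j)$. The covariant
derivatives of $\psi_j$ of each order are bounded independently of $j$.

For a symmetric $2$-tensor $h$ we use the pointwise norms
$|h|_1=|h|+|\nabla h|$ and $|h|_2=|h|_1+|\nabla^2h|$, and we set
\[
E(h)=\Ric^{g_0+h}+6(g_0+h).
\]
The value of $E(h)$ at a point is a smooth function of $(h,\nabla h,\nabla^2h)$
at that point. This function vanishes at $0$, is affine in $\nabla^2h$, and is
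the same at all points by homogeneity. For any operator with these properties,
Taylor's formula gives
\begin{equation}\label{taylor}
|E(h)-E'h|\leq C\,|h|_1|h|_2\qquad\text{wherever $|h|_2$ is small enough,}
\end{equation}
where $E'$ is the linearisation at $0$.

\subsection{Compact quotients}
Every metric on a closed oriented $4$-manifold $X$ satisfies the Gauss--Bonnet
and signature formulas (see \cite[Chapter~6]{Be})
\begin{equation}\label{gb}
(2\chi\pm3\tau)(X)=\frac1{4\pi^2}\int_X
\frac{s^2}{24}+2|W^\pm|^2-\frac12|\Ric^\circ|^2 .
\end{equation}
Let $X=\Gamma\backslash B$ be a \emph{compact ball quotient}, that is, let
$\Gamma\subset PU(2,1)$ be a torsion-free cocompact lattice. Applying \eqref{gb}
to $g_0$ gives
\begin{equation}\label{prop}
c_1^2(X)=(2\chi+3\tau)(X)=3(2\chi-3\tau)(X)>0 .
\end{equation}
Hence $\chi(X)=3\tau(X)$ and $\tau(X)\geq1$.

\begin{result}[Borel \cite{Bo}, Malcev \cite{Ma}]
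The group $PU(2,1)$ contains a torsion-free cocompact lattice $\Gamma_0$. Like
every finitely generated linear group, $\Gamma_0$ is residually finite: any
finite subset of $\Gamma_0\setminus\{1\}$ is disjoint from some subgroup of
finite index.
\end{result}

\begin{lemma}\label{quot}
For each $j\geq1$ there is a compact ball quotient $X_j$ with
$b_+(X_j)\geq2$ such that the projection $B\to X_j$ is injective on $D_{j+2}$.
\end{lemma}

\begin{proof}
Only finitely many $\gamma\in\Gamma_0\setminus\{1\}$ move the origin by at most
$2j+4$. Choose a proper subgroup $\Gamma_j$ of finite index containing none of
them, and put $X_j=\Gamma_j\backslash B$. Then $D_{j+2}$ is disjoint from its
translates under $\Gamma_j\setminus\{1\}$. The signature is multiplicative under
finite covers, so $b_+(X_j)\geq\tau(X_j)\geq[\Gamma_0:\Gamma_j]\geq2$.
\end{proof}

\subsection{Grafting}
Let $g=g_0+h$ be a metric on $B$. The metric
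\[
g_j=g_0+\psi_jh=\psi_jg+(1-\psi_j)g_0
\]
equals $g$ on $D_j$ and $g_0$ outside $D_{j+1}$. We regard $D_{j+2}$ as a subset
of $X_j$, and extend $g_j$ to the rest of $X_j$ by the complex hyperbolic
metric.

\begin{lemma}\label{graft}
Suppose that $\Ric^g=-6g$, that $|h|_2\to0$ at infinity and that $h\in L^2_1$.
Then
\[
\epsilon_j:=\int_{X_j}|\Ric^\circ(g_j)|_{g_j}^2\,\mathrm{vol}^{g_j}
\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
The metric $g_j$ is Einstein outside the shell $S_j=\{j\leq t\leq j+1\}$. Since
$E(h)=0$, the estimate \eqref{taylor} gives on $S_j$, for large $j$,
\[
E(\psi_jh)=E(\psi_jh)-\psi_jE(h)=[E',\psi_j]h+O(|h|_1|h|_2).
\]
The commutator is a first-order operator with coefficients bounded independently
of $j$. Hence $|E(\psi_jh)|\leq C|h|_1$ on $S_j$. Now $\Ric^\circ(g_j)$ is the
$g_j$-trace-free part of $E(\psi_jh)$, and $g_j$ is uniformly equivalent to
$g_0$. Therefore $\epsilon_j\leq C\int_{S_j}|h|_1^2$, which tends to $0$.
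\end{proof}

\section{Seiberg--Witten equations --- an integral identity}\label{secsw}

Let $X$ be a closed complex surface with its canonical $\mathrm{spin}^c$
structure, whose determinant bundle is $K_X^{-1}$. Give $X$ an arbitrary
Riemannian metric. A \emph{monopole} is a pair $(A,\Phi)$, consisting of a
unitary connection on $K_X^{-1}$ and a positive spinor, such that
\[
\Dirac_A\Phi=0,\qquad F_A^+=q(\Phi).
\]
Here $q(\Phi)$ is the imaginary self-dual $2$-form that acts by Clifford
multiplication as the trace-free part of $\Phi\otimes\Phi^*$. It satisfies
$|q(\Phi)|^2=|\Phi|^4/8$.

\begin{result}[Witten \cite{W}; see \cite{L} and {\cite[Chapter~7]{Mo}}]
Let $X$ be a closed K\"ahler surface with ample canonical bundle and
$b_+(X)\geq2$. The Seiberg--Witten invariant of its canonical
$\mathrm{spin}^c$ structure is $\pm1$. In particular, every Riemannian metric on
$X$ admits a smooth monopole.
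\end{result}

This applies to the quotients $X_j$, which are K\"ahler--Einstein with negative
scalar curvature.

\begin{prop}\label{identity}
Let $(A,\Phi)$ be a monopole for any metric on a compact ball quotient $X$. Then
\begin{equation}\label{key}
\int_X (s+|\Phi|^2)^2+8|\nabla_A\Phi|^2+8|F_A^-|^2+48|W^-|^2
=12\int_X|\Ric^\circ|^2 .
\end{equation}
\end{prop}

\begin{proof}
The Lichnerowicz formula and the equations give
$4\nabla_A^*\nabla_A\Phi+s\Phi+|\Phi|^2\Phi=0$. Thus
$\int_X4|\nabla_A\Phi|^2+s|\Phi|^2+|\Phi|^4=0$, which can be rewritten as
\[
\int_X(s+|\Phi|^2)^2+8|\nabla_A\Phi|^2=\int_Xs^2-|\Phi|^4 .
\]
By Chern--Weil theory, $4\pi^2c_1^2(X)=\int_X|F_A^+|^2-|F_A^-|^2$. Together with
\eqref{prop} and \eqref{gb}, this gives
\begin{align*}
\int_X|\Phi|^4=8\int_X|F_A^+|^2
&=96\pi^2(2\chi-3\tau)(X)+8\int_X|F_A^-|^2\\
&=\int_Xs^2+48|W^-|^2-12|\Ric^\circ|^2+8|F_A^-|^2 .
\end{align*}
Substituting this in the previous identity proves \eqref{key}.
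\end{proof}

\section{Einstein metrics asymptotic to the Bergman metric}\label{secdecay}

In this section $g$ satisfies the hypotheses of Theorem~\ref{main}. By
\eqref{hyp} it is complete, and its Einstein constant is $-6$. We show that a
metric isometric to $g$ satisfies the hypotheses of Lemma~\ref{graft}. Put
$\epsilon=\min(\delta/2,1)$.

\subsection{Harmonic gauge}
Fix $\alpha\in(0,1)$. Let $C^{k,\alpha}_\epsilon$ be the space of tensors
$\sigma$ on $B$ for which the norm
\[
\sup_{x\in B}\;e^{\epsilon t(x)}\|\sigma\|_{C^{k,\alpha}(D(x,1))}
\]
is finite, where $D(x,1)$ is the geodesic ball of radius $1$ about $x$.

\begin{lemma}\label{linear}
On vector fields,
$L=\nabla^*\nabla+6:C^{3,\alpha}_\epsilon\to C^{1,\alpha}_\epsilon$ is an
isomorphism.
\end{lemma}

\begin{proof}
Let $\Delta=d^*d$, so that $\Delta\geq0$ at an interior maximum. Where $V\neq0$,
Kato's inequality gives
\begin{equation}\label{kato}
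\Delta|V|\leq|LV|-6|V| .
\end{equation}
If $LV=0$ and $V$ tends to $0$ at infinity, then $|V|$ cannot have a positive
maximum, so $V=0$. Thus $L$ is injective.

On radial functions $\Delta=-\partial_t^2-(3\coth t+\tanh t)\partial_t$. The
smooth function $w=(\cosh t)^{-\epsilon}$ therefore satisfies
$\Delta w=(4\epsilon-\epsilon^2\tanh^2t)w>0$. Let $Y\in C^{1,\alpha}_\epsilon$,
scaled so that $|Y|\leq6w$. Since $L$ is positive, we can solve $LV_j=Y$ on
$D_j$ with $V_j=0$ on the boundary. At a positive maximum of $|V_j|-w$, the
inequality \eqref{kato} would give $\Delta(|V_j|-w)<0$, which is impossible.
Hence $|V_j|\leq w$. The interior Schauder estimates are the same on all balls
of a given radius. They show that a subsequence of $(V_j)$ converges locally to
a solution $V\in C^{3,\alpha}_\epsilon$ of $LV=Y$.
\end{proof}

For a metric $g_0+h$, define the vector field $\xi(h)$ by
\[
\xi(h)^m=(g_0+h)^{pq}\bigl(\Gamma(g_0+h)^m_{pq}-\Gamma(g_0)^m_{pq}\bigr),
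\]
where $\Gamma(\cdot)$ denotes the Christoffel symbols. It vanishes exactly where
the identity map $(B,g_0+h)\to(B,g_0)$ is harmonic.

\begin{prop}\label{gauge}
There is a diffeomorphism $f$ of $B$ such that $h=f_*g-g_0$ satisfies
$|h|_2=O(e^{-\epsilon t})$, and $\xi(h)=0$ outside a compact set.
\end{prop}

\begin{proof}
For a vector field $V$ put $f_V(x)=\exp_xV(x)$. For a small symmetric $2$-tensor
$k$, consider the tension field at $x$ of the map
\[
f_V:(B,g_0+k)\longrightarrow(B,g_0).
\]
Let $F(V,k)(x)$ be its parallel transport back to $x$ along the geodesic from
$f_V(x)$. This is a smooth function of the $2$-jet of $V$ and the $1$-jet of $k$
at $x$. The function vanishes at $0$ and, by homogeneity, is the same at all
points. Consequently $F$ is a smooth map from a neighbourhood of $0$ in
$C^{3,\alpha}_\epsilon\times C^{2,\alpha}_\epsilon$ to $C^{1,\alpha}_\epsilon$.
Its derivative in $V$ at $(0,0)$ is the Jacobi operator of the identity map,
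$-\nabla^*\nabla+\Ric=-L$.

Since $\epsilon<\delta$, the tensors $k_j=(1-\psi_j)(g-g_0)$ tend to $0$ in
$C^{2,\alpha}_\epsilon$. By Lemma~\ref{linear} and the implicit function
theorem, for large $j$ there is a solution of $F(V,k_j)=0$, with $V$ as small as
we wish in $C^{3,\alpha}_\epsilon$. The map $f=f_V$ is harmonic from
$(B,g_0+k_j)$ to $(B,g_0)$, hence smooth.

The tensor $f^*g_0-g_0$ is a smooth function of $(V,\nabla V)$ vanishing at $0$,
so it is small in $C^{2,\alpha}_\epsilon$. In particular $f^*g_0$ is a complete
metric. The local isometry $f:(B,f^*g_0)\to(B,g_0)$ is then a covering, and thus
a diffeomorphism.

We have $h=f_*(g-f^*g_0)$. The tensor $g-f^*g_0$ and its first two derivatives
are $O(e^{-\epsilon t})$, whether measured with $g_0$ or with $f^*g_0$. Since
$f$ moves points by a bounded distance, $|h|_2=O(e^{-\epsilon t})$. Finally
$g=g_0+k_j$ outside $D_{j+1}$, so the identity map $(B,f_*g)\to(B,g_0)$ is
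harmonic outside $f(\overline D_{j+1})$.
\end{proof}

\subsection{Decay of the metric}
For a symmetric $2$-tensor $u$ and an orthonormal frame $(e_i)$, put
$\Rc u(Y,Z)=\sum_iu(R(e_i,Y)Z,e_i)$. The Einstein operator of $g_0$ and its
quadratic form are
\[
P=\nabla^*\nabla-2\Rc,\qquad Q(u)=\int_B|\nabla u|^2-2\langle\Rc u,u\rangle .
\]
The following estimate is proved in Section~\ref{secbochner}. There and below,
$\|\cdot\|$ is the $L^2$ norm.

\begin{prop}\label{gap}
Every symmetric $2$-tensor $u\in L^2_1$ on $\CHH$ satisfies
\[
Q(u)\geq4\|u\|^2\qquad\text{and}\qquad 3Q(u)\geq\|\nabla u\|^2 .
\]
\end{prop}

The constant $4$ is the square of half the exponential growth rate of the
volume. This is what allows $\delta$ to be arbitrarily small.

\begin{prop}\label{decay}
The tensor $h$ of Proposition~\ref{gauge} belongs to $L^2_1$.
\end{prop}

\begin{proof}
Consider DeTurck's operator $N(h)=2E(h)-\mathcal L_{\xi(h)}(g_0+h)$. The
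linearisation of $\xi$ is $\xi'h=(\operatorname{div}h-\frac12d\tr h)^\sharp$.
The variation formula for the Ricci tensor \cite[Theorem~1.174]{Be} reads
\[
2\,\Ric'h=\nabla^*\nabla h-12h-2\Rc h+\mathcal L_{\xi'h}\,g_0 .
\]
Hence $N'=P$. The estimate \eqref{taylor} applies to $N$, and our tensor $h$
satisfies $N(h)=0$ outside a compact set. Therefore
\begin{equation}\label{Ph}
|Ph|\leq Ce^{-\epsilon t}|h|_1\qquad\text{for large $t$.}
\end{equation}

Fix $\beta$ with $2-\epsilon<\beta<2$. By Proposition~\ref{gap} there is $c>0$
such that, for all $u\in L^2_1$,
\[
Q(u)-\beta^2\|u\|^2\geq\Bigl(1-\frac{\beta^2}4\Bigr)Q(u)
\geq c\bigl(\|u\|^2+\|\nabla u\|^2\bigr).
\]
We apply this to $u=\phi h$, where $\phi=\min(1,e^{-\beta(t-j)})$. The function
$\phi$ is Lipschitz, with $|d\phi|\leq\beta\phi$. Also
$\phi|h|_2=O(e^{-(\beta+\epsilon)t})$ with $\beta+\epsilon>2$. So $u\in L^2_1$,
and we may integrate by parts with no boundary term at infinity:
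\[
Q(u)=\int_B\phi^2\langle Ph,h\rangle+|d\phi|^2|h|^2
\leq\int_B\phi^2|Ph|\,|h|+\beta^2\|u\|^2 .
\]
It follows that
\[
c\bigl(\|u\|^2+\|\nabla u\|^2\bigr)\leq\int_B\phi^2|Ph|\,|h| .
\]
Now $\phi|h|_1\leq3|u|+|\nabla u|$. By \eqref{Ph}, there is therefore a radius
$T$, independent of $j$, beyond which the last integrand is at most
$\frac c2(|u|^2+|\nabla u|^2)$. Since $u=h$ on $D_j$, we obtain
\[
\frac c2\int_{D_j}|h|^2+|\nabla h|^2
\leq\frac c2\bigl(\|u\|^2+\|\nabla u\|^2\bigr)\leq\int_{D_T}|Ph|\,|h| .
\]
The right-hand side does not depend on $j$, so $h\in L^2_1$.
\end{proof}

\subsection{The Einstein operator}\label{secbochner}

\begin{proof}[Proof of Proposition~\ref{gap}]
By density we may assume that $u$ is smooth with compact support. Contracting
\eqref{curv} gives
\[
\Rc u=u-(\tr u)g_0-3u(J\cdot,J\cdot),\qquad \sum_iR(e_i,Je_i)=12J .
\]
Write $u=a+v$, where $a(J\cdot,J\cdot)=a$ and $v(J\cdot,J\cdot)=-v$. This
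splitting is orthogonal and parallel, so the first formula yields
\begin{equation}\label{Qsplit}
Q(u)=\|\nabla a\|^2+4\|a\|^2+2\|\tr u\|^2+\|\nabla v\|^2-8\|v\|^2 .
\end{equation}
In particular $\|\nabla u\|^2\leq Q(u)+8\|u\|^2$, and the second inequality of
the proposition follows from the first. By \eqref{Qsplit}, the first follows
from $\|\nabla v\|^2\geq12\|v\|^2$, which we now prove.

On $J$-anti-invariant symmetric tensors, the map
$Iv=v(J\cdot,\cdot)=v(\cdot,J\cdot)$ is a parallel isometry. Replacing the frame
$(e_i)$ by $(Je_i)$ shows that
$\sum_i\nabla^2_{Je_i,e_i}=-\sum_i\nabla^2_{e_i,Je_i}$. Hence
\[
\sum_i\nabla^2_{e_i,Je_i}v=\frac12\sum_iR(e_i,Je_i)\cdot v
=-6v(J\cdot,\cdot)-6v(\cdot,J\cdot)=-12\,Iv .
\]
Pair this with $Iv$, integrate by parts and use the Cauchy--Schwarz inequality:
\[
12\|v\|^2=\int_B\sum_i\langle\nabla_{Je_i}v,\,I\nabla_{e_i}v\rangle
\leq\|\nabla v\|^2 .\qedhere
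\]
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secproof}

By Propositions~\ref{gauge} and~\ref{decay}, we may replace $g$ by an isometric
metric and assume that it satisfies the hypotheses of Lemma~\ref{graft}. For
each $j$, choose a monopole $(A_j,\Phi_j)$ on the closed manifold $(X_j,g_j)$.
On $D_j$ we have $g_j=g$ and $s=-24$. The terms on the left of \eqref{key} are
pointwise nonnegative, so
\begin{equation}\label{small}
\int_{D_j}\Bigl((|\Phi_j|^2-24)^2+8|\nabla_{A_j}\Phi_j|^2+48|W_g^-|^2\Bigr)
\mathrm{vol}^g\leq12\,\epsilon_j\longrightarrow0 ,
\end{equation}
with norms taken with respect to $g$. Letting $j\to\infty$ shows that
$W^-_g=0$.

To see that $g$ is K\"ahler, consider the real $g$-self-dual $2$-forms
$\omega_j=iq(\Phi_j)$ on $D_j$. They are gauge invariant, and they satisfy
\[
|\omega_j|=\frac{|\Phi_j|^2}{\sqrt8},\qquad
|\nabla^g\omega_j|\leq C\,|\Phi_j|\,|\nabla_{A_j}\Phi_j|
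\]
with a universal constant $C$. By \eqref{small} and the Cauchy--Schwarz
inequality, on each fixed ball $D_r$ we have $|\omega_j|\to24/\sqrt8$ and
$\nabla^g\omega_j\to0$ in $L^1$. By Rellich's theorem and a diagonal argument, a
subsequence of $(\omega_j)$ converges in $L^1_{\mathrm{loc}}(B)$ to a self-dual
form $\omega$. This form has length $24/\sqrt8$ almost everywhere, and
$\nabla^g\omega=0$ in the sense of distributions. It is therefore smooth,
parallel and nonzero. Rescaled to length $\sqrt2$, it is the K\"ahler form of a
parallel complex structure compatible with $g$ and with the orientation.

On a K\"ahler surface, $W^+$ is determined by the scalar curvature and the
K\"ahler form. Since moreover $W^-_g=0$ and $\Ric^g=-6g$, the curvature tensor
of $g$ is given by \eqref{curv}, with $g$ and this complex structure in place of
$g_0$ and $J$. Thus $(B,g)$ is a complete, simply connected K\"ahler surface of
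constant holomorphic sectional curvature $-4$. It is therefore isometric to
$\CHH$ (see \cite[Chapter~IX, \S7]{KN}), which proves the theorem. \qed

\end{document}
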